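\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Jac}{\operatorname{Jac}}

\title{Very ample bundles through unramified covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector bundle on a compact Riemann surface of genus $g\geq 2$ is shown to become very ample on a finite unramified cover exactly when it acquires, on some such cover, a complete flag with quotients of positive degree. It follows that every semistable bundle with $\chi>1-g$ becomes very ample on a solvable unramified cover which depends only on its rank and degree. Whether all ample bundles become very ample on unramified covers is reduced to a non-vanishing statement in rank two, which is left open.
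\end{abstract}

\maketitle

\section{Introduction - positivity on unramified covers}\label{intro}

The subject of this paper is the supply of sections that an ample vector bundle $E$ on a compact Riemann surface $\Sigma$ of genus $g\geq 2$ acquires on the finite unramified covers of $\Sigma$. By Hartshorne's theorem \cite{Har}, $E$ is ample if and only if all its non-zero quotient bundles have positive degree. We call $E$ {\em very ample} if $\CO(1)$ is very ample on the bundle $\PP(E)$ of one-dimensional quotients. A very ample bundle is both ample and globally generated.

When ramification is allowed the situation is well understood. Biswas and Parameswaran \cite{BP} proved that a bundle becomes globally generated on some finite branched cover if and only if it is the direct sum of an ample bundle and a flat bundle with finite monodromy (see also \cite{BN,BKP}). Unramified covers are far more rigid, as there are only countably many of them, and they lead to the following problem.

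\smallbreak
\noindent{\bf Question}: {\it Which bundles on $\Sigma$ become very ample, or globally generated, on a finite unramified cover? In particular, does every ample bundle do so?}
\smallbreak

For the line bundles $\CO(p)$ this is closely related to Prill's problem \cite[Chapter VI]{ACGH}, which asks whether the general fibre of a cover can move in a pencil. Landesman and Litt \cite{LL} found unramified covers with this property in genus $2$. In higher rank, the best general result known to us comes from the work of Pareschi--Popa \cite{PP} and Debarre \cite{Deb}, which implies that a semistable bundle of slope $\mu>2g-2$ is globally generated on an abelian unramified cover. That argument rests on the vanishing of $H^1$. Once $\mu<g-1$, the Euler characteristic is negative on every unramified cover, and Riemann--Roch does not provide a single section.

Call a complete flag of subbundles {\em positive} if each of its successive quotients is a line bundle of positive degree. After studying some covers defined through the Jacobian in Section \ref{jac}, we prove the following criterion in Section \ref{flags}.

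\smallbreak
\noindent{\bf Theorem \ref{main}}: {\it A vector bundle on $\Sigma$ becomes very ample on some finite unramified cover if and only if it has a positive flag on some finite unramified cover. The bundles with this property are closed under extensions. The same holds if only covers with solvable monodromy are allowed.}
\smallbreak

The proof uses two known ideas. Dividing the theta divisor by means of the multiplication maps of the Jacobian, in order to produce sections which Riemann--Roch does not predict, is due to Raynaud \cite{Ray82,Ray00}. Roberts, Singh and Srinivas \cite{RSS} used the same maps to annihilate classes in $H^1(\CO)$ by sections of small degree. Section \ref{jac}, which includes the case of line bundles, is an adaptation of these constructions. The step that reaches higher rank is Proposition \ref{extension}, where an arbitrary extension is dominated by one that comes from the Jacobian of a cover.

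In Section \ref{semistable} the criterion is combined with the bound of Mukai and Sakai on line subbundles. This lowers the threshold $2g-2$ to $(g-1)(1-1/r)$, which lies below the Riemann--Roch range.

\smallbreak
\noindent{\bf Theorem \ref{slope}}: {\it Let $r\geq1$ and $d>(r-1)(g-1)$. There is a finite unramified cover of $\Sigma$ with solvable monodromy on which all semistable bundles of rank $r$ and degree $d$ become very ample.}
\smallbreak

Bundles with virtually solvable monodromy are treated in every positive degree in Section \ref{symmetric}, and Section \ref{ranktwo} deals with rank two. The second half of the Question is {\em not} settled here: we cannot decide it for the general stable bundle with $0<d\leq (r-1)(g-1)$. What we prove about it is the following reduction.

\smallbreak
\noindent{\bf Theorem \ref{reduction}}: {\it The following statements about the finite unramified covers $X$ of $\Sigma$ are equivalent:}
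\begin{itemize}
\item[(I)] {\it every ample bundle on every $X$ becomes very ample on a finite unramified cover of $X$;}
\item[(II)] {\it every ample bundle of rank $2$ on every $X$ has a non-zero section on a finite unramified cover of $X$.}
\end{itemize}
\smallbreak

We close in Section \ref{remarks} with comments on the covers which are needed and on the cases which remain.

\section{Covers coming from the Jacobian}\label{jac}

From now on a {\em cover} is a connected, finite and unramified covering of compact Riemann surfaces. It is {\em solvable} if its monodromy group is solvable. When no confusion can arise, a bundle and its pull-back to a cover are denoted by the same letter.

\subsection{Solvable covers}\label{solvable}
The monodromy group of a composition of two covers embeds in the wreath product of their monodromy groups, so a composition of solvable covers is solvable. Two covers are dominated by any connected component of their fibre product, and this component is solvable if both covers are. A surface of genus $\gamma\geq2$ has cyclic covers of every degree $n$, and these have genus $n(\gamma-1)+1$.

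Pull-back to a cover preserves ampleness, global generation, semistability, Harder--Narasimhan filtrations and positive flags. It need not preserve very ampleness.

A line bundle $\tau$ of finite order $k$ defines a cyclic cover of degree $k$. After a trivialization of $\tau^k$ is chosen, its points are the vectors $t\in\tau$ with $t^k=1$. On this cover $t$ is a nowhere vanishing section of $\tau$.

\subsection{Line bundles of positive degree}
Let $X$ be a compact Riemann surface of genus $\gamma\geq2$. Let $\iota\colon X\to J=\Jac(X)$ be an Abel--Jacobi embedding and $\Theta\subset J$ a theta divisor. Recall that $\deg\iota^*\CO(\Theta)=\gamma$, and that $\iota^*$ gives isomorphisms
\begin{equation}\label{iso}
\Pic^0(J)\cong\Pic^0(X),\qquad H^1(J,\CO_J)\cong H^1(X,\CO_X).
\end{equation}
We write $[m]$ for multiplication by $m$ on $J$ and $\equiv$ for algebraic equivalence. Three standard facts will be used \cite{Mum}: one has $[m]^*P\equiv P^{m^2}$ for every line bundle $P$ on $J$; ample line bundles on $J$ have no higher cohomology; and the $k$-th power of an ample line bundle on $J$ is very ample for $k\geq3$.

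\begin{lemma}\label{divide}
Let $N$ be a line bundle of degree $e>0$ on $X$. There exist an abelian cover $p\colon X_1\to X$, a closed embedding $j\colon X_1\to J$ with $[2\gamma]\circ j=\iota\circ p$, and a very ample line bundle $M$ on $J$, such that
\[
p^*N\cong j^*M\otimes\tau\qquad\text{with}\qquad \tau^{\gamma}\cong\CO_{X_1}.
\]
\end{lemma}

\begin{proof}
The line bundles $N^\gamma$ and $\iota^*\CO(e\Theta)$ have the same degree. By \eqref{iso} there is a line bundle $P\equiv\CO(e\Theta)$ with $\iota^*P\cong N^\gamma$. Put $k=4\gamma e$. Then $[2\gamma]^*P\equiv\CO(\gamma k\Theta)$. Since $\Pic^0(J)$ is divisible, there is a line bundle $M_0\equiv\CO(\Theta)$ with $M_0^{\gamma k}\cong[2\gamma]^*P$. The line bundle $M=M_0^k$ is very ample.

Let $X_1$ be a connected component of $[2\gamma]^{-1}(\iota(X))$, let $j$ be its inclusion in $J$, and let $p$ be the map induced by $[2\gamma]$. This is a Galois cover whose group consists of translations by $2\gamma$-torsion points. Finally,
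\[
(p^*N)^\gamma\cong p^*\iota^*P\cong j^*[2\gamma]^*P\cong (j^*M)^\gamma,
\]
so $\tau=p^*N\otimes j^*M^{-1}$ has the required property.
\end{proof}

On the cyclic cover defined by $\tau$ the bundle $N$ is pulled back from $M$, and hence is globally generated. To separate the sheets of this last cover, we apply the lemma on two surfaces whose genera are coprime.

\begin{proposition}\label{line}
A line bundle $N$ of positive degree on $X$ becomes very ample on a solvable cover of $X$.
\end{proposition}

\begin{proof}
Let $X'=X$, and let $X''$ be a cyclic cover of $X$ of degree $\gamma$. Their genera $\gamma'=\gamma$ and $\gamma''=\gamma(\gamma-1)+1$ are coprime. Apply Lemma \ref{divide} to $N$ on $X'$ and on $X''$, and mark the resulting objects with one and two primes respectively. Let $W$ be a connected component of $X_1'\times_XX_1''$. It is a solvable cover of $X$. The induced maps $j'\colon W\to J'$ and $j''\colon W\to J''$ are immersions, the map $(j',j'')$ is injective, and on $W$ we have
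\[
N\cong j'^*M'\otimes\tau'\cong j''^*M''\otimes\tau''.
\]
The orders $k'$ and $k''$ of $\tau'$ and $\tau''$ on $W$ divide $\gamma'$ and $\gamma''$, so they are coprime. The fibre product $Z\to W$ of the two corresponding cyclic covers is therefore connected, and it is a solvable cover of $X$. Let $t'$ and $t''$ be the tautological sections of $\tau'$ and $\tau''$ on $Z$. Then $N$ has on $Z$ the sections
\[
(j'^*s')\,t'\quad\text{and}\quad(j''^*s'')\,t'',\qquad s'\in H^0(J',M'),\ \ s''\in H^0(J'',M'').
\]

Each of these two families is free of base points and separates tangent vectors. Consider distinct points $z_1,z_2\in Z$. If their images in $W$ are distinct, then they have distinct images in $J'$ or in $J''$, and one of the two families separates them.

Suppose instead that they lie over the same point $w\in W$. Then $t'(z_2)=\zeta't'(z_1)$ and $t''(z_2)=\zeta''t''(z_1)$, where $\zeta'^{k'}=\zeta''^{k''}=1$ and $(\zeta',\zeta'')\neq(1,1)$. As $k'$ and $k''$ are coprime, $\zeta'\neq\zeta''$. Choose one section in each family which does not vanish over $w$. The quotient of these two sections takes different values at $z_1$ and $z_2$, and so $N$ is very ample on $Z$.
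\end{proof}

\subsection{Extensions of trivial bundles}
The second isomorphism in \eqref{iso} allows one to carry an extension class along in the construction of Lemma \ref{divide}.

\begin{lemma}\label{unipotent}
Let $0\to\CO_X^{\oplus a}\to U\to\CO_X^{\oplus b}\to0$ be exact, and let $N$ be a line bundle of positive degree on $X$. Then $U\otimes N$ becomes globally generated on a solvable cover of $X$.
\end{lemma}

\begin{proof}
The class of the extension is a matrix with entries in $H^1(X,\CO_X)$. By \eqref{iso} we have $U\cong\iota^*\CU$ for an extension $\CU$ of $\CO_J^{\oplus b}$ by $\CO_J^{\oplus a}$. With the notation of Lemma \ref{divide}, there is an exact sequence
\[
0\to M^{\oplus a}\to[2\gamma]^*\CU\otimes M\to M^{\oplus b}\to0
\]
on $J$. Its outer terms are globally generated and $H^1(J,M)=0$, so its middle term is globally generated. Moreover,
\[
p^*(U\otimes N)\cong j^*\bigl([2\gamma]^*\CU\otimes M\bigr)\otimes\tau .
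\]
Hence $U\otimes N$ is globally generated on the cyclic cover of $X_1$ defined by $\tau$.
\end{proof}

\section{Extensions and positive flags}\label{flags}

Two cases can be handled at once. Throughout this section, {\em admissible} covers are either all the covers of $\Sigma$, or all the solvable ones. In both cases, by Section \ref{solvable}, two admissible covers are dominated by a third, and a solvable cover of an admissible cover is admissible.

\begin{definition}
A vector bundle $E$ on $\Sigma$ is {\em virtually positive} if there are an admissible cover $X$ and a line bundle $A$ of positive degree on $X$ such that $E\otimes A^{-1}$ is globally generated on $X$.
\end{definition}

\begin{proposition}\label{extension}
Let $0\to E'\to E\to E''\to0$ be an exact sequence of vector bundles on $\Sigma$. If $E'$ and $E''$ are virtually positive, then so is $E$.
\end{proposition}

\begin{proof}
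Choose an admissible cover with line bundles $A'$ and $A''$ of positive degree such that $E'\otimes A'^{-1}$ and $E''\otimes A''^{-1}$ are globally generated. Passing to a cyclic cover of degree $3$, we may assume that $A'$ and $A''$ have degree at least $3$. On this cover choose a line bundle $B$ of degree $2$ and a line bundle $A$ of degree $1$.

By Proposition \ref{line}, there is a further admissible cover $X$ on which $A'\otimes B^{-1}$ and $A''\otimes B^{-1}$ are globally generated. Then so are $E'\otimes B^{-1}$ and $E''\otimes B^{-1}$. We thus have on $X$ two surjections
\[
f'\colon B^{\oplus a}\to E',\qquad f''\colon B^{\oplus b}\to E''
\]
from sums of copies of one and the same line bundle.

Pulling back the given extension along $f''$ gives an extension
\[
0\to E'\to\tilde E\to B^{\oplus b}\to0
\]
and a surjection $\tilde E\to E$. The map
\[
f'_*\colon\Ext^1(B^{\oplus b},B^{\oplus a})\longrightarrow\Ext^1(B^{\oplus b},E')
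\]
is surjective, because its cokernel embeds in $H^2(X,B^{-1}\otimes\ker f')^{\oplus b}=0$. Hence $\tilde E$ is the push-out along $f'$ of an extension of $B^{\oplus b}$ by $B^{\oplus a}$. Such an extension has the form $U\otimes B$, where $U$ is an extension of $\CO_X^{\oplus b}$ by $\CO_X^{\oplus a}$. Since $f'$ is surjective, so is the map $U\otimes B\to\tilde E$.

It follows that $E\otimes A^{-1}$ is a quotient of $U\otimes B\otimes A^{-1}$. The line bundle $B\otimes A^{-1}$ has positive degree on $X$. By Lemma \ref{unipotent}, the bundle $E\otimes A^{-1}$ is globally generated on a solvable cover of $X$, and this cover is admissible.
\end{proof}

\begin{theorem}\label{main}
For a vector bundle $E$ on $\Sigma$ the following are equivalent:
\begin{itemize}
\item[(I)] $E$ is very ample on some admissible cover;
\item[(II)] $E$ has a positive flag on some admissible cover;
\item[(III)] $E$ is virtually positive.
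\end{itemize}
The bundles satisfying these conditions are closed under extensions.
\end{theorem}

\begin{proof}
Suppose that $E$ has rank $r$ and is very ample on $X$. The variety $\PP(E)$ has dimension $r$ and embeds in a projective space of dimension $h^0(X,E)-1$, so $h^0(X,E)>r$. Hence some non-zero section vanishes at a given point of $X$, and it spans a line subbundle $L$ of positive degree. If $r>1$, then $E/L$ is again very ample, because $\PP(E/L)$ is a subvariety of $\PP(E)$. By induction on the rank $E$ has a positive flag on $X$. Thus (I) implies (II).

Suppose that $E$ has a positive flag on an admissible cover $X$. We apply Proposition \ref{extension} with $X$ as base surface, and with the solvable covers of $X$ as the admissible ones. A line bundle $L$ of positive degree is virtually positive, as one sees by taking $A=L$. By induction along the flag, there are a solvable cover of $X$ and a line bundle $A$ of positive degree on it such that $E\otimes A^{-1}$ is globally generated. This cover is admissible over $\Sigma$, so (II) implies (III).

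Finally, suppose that $E$ is a quotient of $A^{\oplus a}$ on an admissible cover $X$, with $\deg A>0$. By Proposition \ref{line}, $A$ is very ample on a solvable cover $Z$ of $X$. Over $Z$ the variety $\PP(E)$ is closed in $Z\times\PP^{a-1}$, and $\CO(1)$ is the restriction of the very ample line bundle $A\boxtimes\CO_{\PP^{a-1}}(1)$. Thus (III) implies (I). The last assertion is Proposition \ref{extension}.
\end{proof}

\section{Semistable bundles}\label{semistable}

\subsection{A numerical condition}
Positive flags will be obtained from the following theorem of Mukai and Sakai \cite{MS}: a vector bundle $Q$ of rank $k$ on a compact Riemann surface of genus $\gamma$ has a line subbundle $L$ with
\begin{equation}\label{ms}
\deg L\geq\mu(Q)-\gamma\Bigl(1-\frac1k\Bigr).
\end{equation}
The next lemma will make the cover independent of the bundle.

\begin{lemma}\label{uniform}
Let $(E_t)_{t\in T}$ be an algebraic family of vector bundles on a compact Riemann surface $X$, with $T$ of finite type over $\C$. If each $E_t$ is globally generated on some solvable cover of $X$, then there is one solvable cover on which all of them are globally generated.
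\end{lemma}

\begin{proof}
For a solvable cover $Z$, let $T_Z$ be the set of $t\in T$ such that $E_t$ is globally generated on $Z$. Stratify $T$ by reduced locally closed subvarieties on which $h^0(Z,E_t)$ is constant. On each stratum the spaces of sections form a vector bundle, by Grauert's theorem, and global generation is an open condition. Hence $T_Z$ is constructible.

The sets $T_Z$ are countable in number and their union is $T$. An irreducible complex variety is not a countable union of proper closed subvarieties. Therefore each irreducible closed subset of $T$ has a non-empty open subset contained in a single $T_Z$. By Noetherian induction, $T$ is the union of finitely many of the $T_Z$. Any solvable cover dominating the corresponding covers has the required property.
\end{proof}

\begin{theorem}\label{slope}
Let $r\geq1$ and $d>(r-1)(g-1)$. There is a solvable cover of $\Sigma$ on which all semistable bundles of rank $r$ and degree $d$ become very ample.
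\end{theorem}

\begin{proof}
Let $X\to\Sigma$ be a cyclic cover of degree $n=2r$, so that $X$ has genus $\gamma=n(g-1)+1$. Fix a line bundle $A$ of degree $1$ on $X$.

Let $E$ be semistable of rank $r$ and degree $d$. On $X$ the bundle $E\otimes A^{-1}$ is semistable of slope $nd/r-1$, so each of its non-zero quotient bundles $Q$ has at least this slope. By \eqref{ms}, every such $Q$ has a line subbundle of degree at least
\[
\frac{nd}{r}-1-\gamma\Bigl(1-\frac1r\Bigr)
=\frac nr\bigl(d-(r-1)(g-1)\bigr)-2+\frac1r\ \geq\ \frac1r .
\]
Starting from $Q=E\otimes A^{-1}$ and dividing repeatedly by such line subbundles, we obtain a positive flag of $E\otimes A^{-1}$. By Theorem \ref{main}, this bundle is globally generated on a solvable cover of $X$.

The semistable bundles of rank $r$ and degree $d$ are the members of a family parametrized by a scheme of finite type. By Lemma \ref{uniform}, all the bundles $E\otimes A^{-1}$ are globally generated on a single solvable cover of $X$. By Proposition \ref{line}, $A$ is very ample on a further solvable cover. As in the last step of the proof of Theorem \ref{main}, all the bundles $E$ are very ample there.
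\end{proof}

The inequality $d>(r-1)(g-1)$ says that $\chi(E)>1-g$. Together with Theorem \ref{main}, this gives the following statement for bundles which need not be semistable.

\begin{corollary}\label{hn}
If every Harder--Narasimhan quotient of $E$ has Euler characteristic greater than $1-g$, then $E$ becomes very ample on a solvable cover of $\Sigma$.
\end{corollary}

\subsection{Flat bundles with finite monodromy}
These results can be expressed on $\Sigma$ itself. Let $X\to\Sigma$ be a Galois cover with group $\Gamma$ on which $E$ is globally generated. The evaluation map $H^0(X,E)\otimes\CO_X\to E$ is $\Gamma$-equivariant. It descends to a surjection onto $E$ from the flat bundle on $\Sigma$ associated to the representation $H^0(X,E)$ of $\Gamma$. Taking for $X$ the Galois closure of the cover in Theorem \ref{slope}, one obtains:

\begin{corollary}\label{flat}
For $d>(r-1)(g-1)$ there is a finite solvable quotient $\Gamma$ of $\pi_1(\Sigma)$ such that every semistable bundle of rank $r$ and degree $d$ is a holomorphic quotient of a flat bundle whose monodromy factors through $\Gamma$.
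\end{corollary}

\begin{remark}
Let $V$ be the flat bundle associated to the regular representation of this group. Then $H^0(\Sigma,V\otimes E)\neq0$ for all semistable $E$ of rank $r$ and degree $d$. For $d<r(g-1)$ this happens although $\chi(V\otimes E)<0$.
\end{remark}

\section{Bundles with virtually solvable monodromy}\label{symmetric}

By the theorem of Narasimhan and Seshadri \cite{NS}, the projectivization of a stable bundle of rank $r$ is defined by a representation $\pi_1(\Sigma)\to{\rm PU}(r)$. We refer to its image as the {\em projective monodromy} of the bundle. The {\em stable factors} of an arbitrary bundle are the Jordan--H\"older factors of its Harder--Narasimhan quotients. When these have small monodromy, ampleness is the only condition needed.

\begin{proposition}\label{monodromy}
Suppose that the projective monodromy of each stable factor of $E$ has a solvable subgroup of finite index. Then $E$ becomes very ample on a cover of $\Sigma$ if and only if it is ample.
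\end{proposition}

\begin{proof}
Ampleness can be tested on a finite cover, so the condition is necessary. Conversely, let $E$ be ample and let $G$ be a stable factor of $E$, of rank $r$. By Hartshorne's theorem $\deg G>0$.

The closure of the projective monodromy of $G$ is a compact Lie group whose identity component is solvable, and is therefore a torus. After conjugation this torus lies in the diagonal torus of ${\rm PU}(r)$. Its preimage in $\pi_1(\Sigma)$ has finite index and defines a cover $X$. On $X$ the coordinate axes are preserved by the monodromy, so $G$ is a direct sum of line bundles. These all have the same positive degree, since $G$ remains semistable on $X$. Thus $G$ has a positive flag on $X$. As $E$ is an iterated extension of its stable factors, Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Consider the action of the finite group $\Jac(\Sigma)[r]$, by tensor product, on the moduli space of stable bundles of rank $r$ and degree $d>0$. By \cite{NR}, a bundle fixed by an element of order $r$ is the direct image of a line bundle of degree $d$ under the associated cyclic cover. On that cover it splits into line bundles of degree $d$. Hence all bundles in these fixed loci become very ample on solvable covers, even when $d=1$.
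\end{remark}

\section{Bundles of rank $2$}\label{ranktwo}

\subsection{Consequences of the criterion}
In rank $2$ the condition of Theorem \ref{main} concerns a single line subbundle.

\begin{proposition}\label{two}
An ample bundle $E$ of rank $2$ on $\Sigma$ becomes very ample on a cover if and only if it has a line subbundle of positive degree on some cover. This is the case if $E$ is not stable, and also if $\deg E\geq g$.
\end{proposition}

\begin{proof}
On any cover, the quotient of $E$ by a line subbundle has positive degree, because $E$ is ample. The first assertion thus follows from Theorem \ref{main}. If $E$ is not stable, it has a line subbundle of degree at least $\mu(E)>0$. If $E$ is stable of degree at least $g$, Theorem \ref{slope} applies.
\end{proof}

A large group of automorphisms can exclude the remaining degrees.

\begin{corollary}
Let a finite group $\Gamma$ act faithfully on $\Sigma$ by holomorphic automorphisms, and let $\ell$ be the least common multiple of the orders of the stabilizers. If $|\Gamma|>\ell(g-1)$, then every ample $\Gamma$-linearized bundle of rank $2$ becomes very ample on a cover of $\Sigma$.
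\end{corollary}

\begin{proof}
By Hilbert's Theorem 90, the $\Gamma$-linearized line bundle $\det E$ has a non-zero invariant meromorphic section. Its divisor is an integral combination of orbits, and the size of each orbit is a multiple of $|\Gamma|/\ell$. Since $\deg E>0$, it follows that $\deg E\geq|\Gamma|/\ell>g-1$, and Proposition \ref{two} applies.
\end{proof}

The hypothesis holds, for instance, on Hurwitz surfaces, where $|\Gamma|=84(g-1)$ and $\ell=42$.

\subsection{Reduction of the general case to rank $2$}
The proof below follows the swapping procedure of the lattice reduction algorithm of Lenstra, Lenstra and Lov\'asz \cite{LLL}.

\begin{theorem}\label{reduction}
The following statements about the covers $X$ of $\Sigma$ are equivalent:
\begin{itemize}
\item[(I)] every ample bundle on every $X$ becomes very ample on a cover of $X$;
\item[(II)] every ample bundle of rank $2$ on every $X$ has a non-zero section on a cover of $X$.
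\end{itemize}
\end{theorem}

\begin{proof}
Clearly (I) implies (II), so assume (II). For a bundle $G$ on a cover of $\Sigma$ of degree $n$, put $\bar d(G)=\deg G/n$ and $\bar\mu(G)=\mu(G)/n$. These numbers do not change under pull-back to further covers.

We first claim that, for every $\epsilon>0$, a bundle $G$ of rank $2$ on a cover of $\Sigma$ has on a further cover a line subbundle $L$ with
\begin{equation}\label{near}
\bar d(L)\geq\bar\mu(G)-\epsilon.
\end{equation}
This is clear if $G$ is not semistable. If $G$ is semistable, pass to a cover of degree greater than $1/\epsilon$ and choose on it a line bundle $B$ with $\bar\mu(G)-\epsilon\leq\bar d(B)<\bar\mu(G)$. Then $G\otimes B^{-1}$ is semistable of positive degree, and hence ample. By (II) there is a non-zero map $B\to G$ on a further cover, and the saturation of its image satisfies \eqref{near}.

Now let $E$ be ample of rank $r$ on $X$. Let $\mu_-$ and $\mu_+$ be the least and the greatest value of $\bar\mu$ on the Harder--Narasimhan quotients of $E$. Then $\mu_->0$, and we set $\epsilon=\mu_-/(4r)$. For a complete flag
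\[
0=E_0\subset E_1\subset\dots\subset E_r=E
\]
on a cover of $X$, put $a_i=\bar d(E_i/E_{i-1})$ and $S=\sum_i\bar d(E_i)$. Since $\bar d(E_i)\leq i\mu_+$, the number $S$ is bounded above independently of the cover and of the flag.

Start from any complete flag on $X$. If $a_{i+1}>a_i+4\epsilon$ for some $i$, then $G=E_{i+1}/E_{i-1}$ has $\bar\mu(G)>a_i+2\epsilon$. By \eqref{near}, on a further cover $G$ has a line subbundle $L$ with $\bar d(L)>a_i+\epsilon$. Replacing $E_i$ by the preimage of $L$ gives a new flag and increases $S$ by more than $\epsilon$.

After finitely many steps we therefore reach a flag with $a_i\geq a_{i+1}-4\epsilon$ for all $i$. The last quotient satisfies $a_r\geq\mu_-$, so
\[
a_i\geq\mu_--4(r-1)\epsilon>0\qquad\text{for all }i.
\]
This flag is positive, and (I) follows from Theorem \ref{main}.
\end{proof}

In particular, for the ample bundles on all covers of $\Sigma$ taken together, it makes no difference whether one asks for very ampleness, for global generation, or for a single section.

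\section{Some remarks on the remaining cases}\label{remarks}

Abelian covers do not suffice in Theorem \ref{slope}, even in rank $1$. For an abelian cover $X\to\Sigma$ one has $H^0(X,N)=\bigoplus_\eta H^0(\Sigma,N\otimes\eta)$, where $\eta$ runs over a finite group of torsion line bundles. If $0<d<g$, the effective classes form a proper subvariety of $\Pic^d(\Sigma)$. A line bundle outside its countably many torsion translates has no section on any abelian cover. The second, cyclic step in the construction of Section \ref{jac} is therefore needed.

The inequality $d>(r-1)(g-1)$ marks the limit of what \eqref{ms} can give. When it fails, the lower bound provided by \eqref{ms} for a line subbundle of $E$ is negative on every cover. We do not know whether the general stable bundle with $0<d\leq(r-1)(g-1)$ has a line subbundle of positive degree on any cover. Consequently we do not know whether Theorem \ref{slope} is sharp, or whether the statements of Theorem \ref{reduction} are true. By Proposition \ref{two}, the smallest undecided case is that of stable bundles of rank $2$ and degree $1$ in genus $2$.

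\end{document}
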